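\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fourier}[1]{\widehat{#1}}

\title{A Short Proof of the Orbital Stability and Instability of Slow and Fast Solitary Waves of gILW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Yupanqui on the generalized Intermediate Long Wave equation (gILW) with nonlinearity of order $p$: slow ground states are orbitally stable for $p\leq3$ and unstable for $p\geq5$, and fast ones are stable for $p=1$ and unstable for $p\geq3$. Instability comes from two pointwise inequalities for the symbol, with no limiting process and no nondegeneracy theorem. Stability comes from one compactness argument that serves both regimes. The proof also shows that, for $p\geq4$, ground states are unstable for every depth $\delta$ and velocity $c$, which settles the case $p=4$ for slow waves, and that for $p=3$ they are unstable whenever $\delta c\geq10/3$.
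\end{abstract}

\section{Introduction}

The subject of this paper is the generalized Intermediate Long Wave equation (gILW), written in the form
\begin{equation}\label{gilw}
    \partial_tu+u^p\partial_xu-M_\delta\partial_xu=0,\quad (x,t)\in\R\times\R.
\end{equation}
The unknown is real, $p\geq1$ is an integer, $\delta>0$ is the depth, and $M_\delta$ is the Fourier multiplier with symbol $\xi\coth(\delta\xi)-1/\delta$. This symbol behaves like $\delta\xi^2/3$ at low frequencies and like $|\xi|$ at high ones, so gILW lies between the generalized Korteweg-de Vries (gKdV) and Benjamin-Ono (gBO) equations. A solitary wave $\phi(x-ct)$, $c>0$, is called slow if $\delta c$ is small and fast if $\delta c$ is large.

For $p=1$ the profile is explicit. Albert, Bona and Henry \cite{ABH} proved the stability of the slow and fast waves, and Albert and Bona \cite{AB} that of all of them; see also \cite{Albert}. For general $p$, Yupanqui \cite[Theorems 6.8 and 6.12 and their corollaries]{Y} recently proved that \emph{slow ground states are stable for $p\leq3$ and unstable for $p\geq5$, while fast ground states are stable for $p=1$ and unstable for $p\geq3$}.

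The proof in \cite{Y}, the only one we know, constructs the waves by concentration-compactness and treats their gKdV and gBO limits separately. It transfers the spectrum of the linearized operator $\LL$ by the perturbation theory of closed operators, relying at the gBO end on the uniqueness and nondegeneracy theorems of Frank and Lenzmann \cite{FL}. It then passes to the limit in $\ip{\LL^{-1}\phi}{\phi}$ and applies the criteria of \cite{Albert,BSS,SS}, whose instability half rests on a dispersive estimate.

We prove the theorem without these tools. Beyond basic Fourier and functional analysis, we use only the Sobolev and Rellich embeddings and Riesz's rearrangement inequality. The simplifications are the following.
\begin{itemize}
    \item Instability is not a perturbative matter. The function $m(y)=y\coth y-1$ satisfies $ym''<m'$ and $y^2m''\leq1$ for $y>0$. The first inequality gives instability for $p\geq4$ and all $\delta,c$, including the slow case $p=4$ left open in \cite{Y}. The second gives it for $p=3$ and $\delta c\geq10/3$ (Theorem \ref{thm:unstable}).
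    \item The gBO limit is therefore needed only for $p=1$. There, as for gKdV, nondegeneracy reduces to the vanishing of a Wronskian.
    \item A single rescaling places gKdV and gBO at the two ends of one family of symbols with common bounds. One weak limit then gives the coercivity needed for stability in both regimes (Theorem \ref{thm:stable}).
\end{itemize}

The general methods are not new, although we prove everything we take from them. The variational route to instability is due to Shatah and Strauss \cite{ShS} and Gon\c{c}alves Ribeiro \cite{GR}, and was applied to equations of KdV type by Angulo \cite{Angulo}. The test by mass-preserving dilations is Ohta's \cite{Ohta}. The device of moving the unstable direction into the range of $\partial_x$ goes back at least to Lin \cite{Lin}. Our proof of Theorem \ref{thm:unstable} from Lemma \ref{lem:direction} is a condensed form of the argument that Kokubu \cite{Kokubu}, building on Ria\~no and Roudenko \cite{RR}, gave for homogeneous symbols and double power nonlinearities. For stability we use the Lyapunov method of \cite{GSS,Weinstein}; a related passage to the KdV and BO limits was made for the Benjamin equation by Abdallah, Darwich and Molinet \cite{ADM}.

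As for notation, $q:=p+2$ throughout, $|\cdot|_r$ is the norm of $L^r(\R)$, and $\ip{\cdot}{\cdot}$ and $\perp$ refer to the $L^2$ pairing. Functions of $x$ are real unless stated otherwise, and $\fourier f(\xi):=(2\pi)^{-1/2}\int f(x)e^{-ix\xi}dx$. A function is \emph{symmetric decreasing} if it is even, nonnegative and non-increasing in $|x|$. The sign $\lesssim$ denotes an inequality up to a constant.

Section \ref{sec:prelim} contains the definitions and the rescaling, and Section \ref{sec:symbol} the inequalities for the symbol. Ground states are constructed in Section \ref{sec:existence} and their limits are studied in Section \ref{sec:convergence}. The main theorems are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ground states and orbital stability}

\begin{definition}[\textbf{Ground state}]
A ground state of gILW with velocity $c$ is a nonzero symmetric decreasing solution $\phi\in H^{1/2}$ of $M_\delta\phi+c\phi=\phi^{p+1}/(p+1)$ which minimizes $\ip{(M_\delta+c)f}{f}/|f|_q^2$ over $H^{1/2}\setminus\{0\}$.
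\end{definition}

By a solution of \eqref{gilw} we mean one in $C([0,T);H^s)$ for some $s>3/2$ and $0<T\leq\infty$. Given $\phi$, we put $d(f):=\inf_{\gamma\in\R}\norm{f-\phi(\cdot-\gamma)}_{H^{1/2}}$.

\begin{definition}[\textbf{Stability and instability}]\label{def:stability}
The wave $\phi$ is orbitally stable if for each $\rho>0$ there is $\eta>0$ such that every solution with $d(u(0))<\eta$ satisfies $d(u(t))<\rho$ on $[0,T)$. It is unstable if there are $\rho>0$ and data $f_n$, converging to $\phi$ in every $H^s$, such that no solution with $u(0)=f_n$ exists and satisfies $d(u(t))<\rho$ for all $t\geq0$.
\end{definition}

\subsection{One rescaling for both regimes}

Let
\begin{equation}\label{series}
    m(y):=y\coth y-1=\sum_{j\geq1}\frac{2y^2}{y^2+j^2\pi^2}.
\end{equation}
This is an increasing bijection of $(0,\infty)$, so we may define $\eps\in(0,\infty)$ by
\[
    m(\eps)=\delta c.
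\]
Slow waves correspond to small $\eps$ and fast waves to large $\eps$. The substitution
\[
    u(x,t)=\big((p+1)c\big)^{1/p}\,w\Big(\frac{\eps}{\delta}(x-ct),\frac{\eps}{\delta}ct\Big)
\]
turns \eqref{gilw} into
\begin{equation}\label{flow}
    \partial_tw=\partial_x\big(A_\eps w-w^{p+1}\big),\qquad\text{where $A_\eps$ has symbol}\quad a_\eps(\xi):=1+\frac{m(\eps\xi)}{m(\eps)}.
\end{equation}
It preserves both notions in Definition \ref{def:stability}, and we work with \eqref{flow} from now on. Set $a_0(\xi):=1+\xi^2$ and $a_\infty(\xi):=1+|\xi|$. Since $m(y)\sim y^2/3$ at $0$ and $m(y)\sim y$ at $+\infty$, the value $a_\eps(\xi)$ is continuous in $\eps\in[0,\infty]$ for each $\xi$.

Let $\norm{f}_\eps^2:=\int a_\eps|\fourier f|^2$, and let $X_\eps$ be the space where this norm is finite. Thus $X_0=H^1$, and $X_\eps=H^{1/2}$ with an equivalent norm for $\eps>0$. For $\eps\in[0,\infty]$, a \emph{ground state of $A_\eps$} is a nonzero symmetric decreasing $\phi\in X_\eps$ such that
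\begin{equation}\label{gs}
    A_\eps\phi=\phi^{p+1}\qquad\text{and}\qquad |\phi|_q^p\,|f|_q^2\leq\norm{f}_\eps^2\quad\text{for all }f\in X_\eps.
\end{equation}
The equation gives $\norm{\phi}_\eps^2=|\phi|_q^q$, so the inequality says that $\phi$ minimizes $\norm{f}_\eps^2/|f|_q^2$. Hence, for $0<\eps<\infty$, these are exactly the rescaled ground states of gILW. Since $\phi^{p+1}\in L^2$, the equation gives $\phi\in H^1$ and, by iteration, $\phi\in H^\infty$.

We shall use the action, a smooth functional on $X_\eps$, and its Hessian at $\phi$:
\[
    S(f):=\frac12\norm{f}_\eps^2-\frac1q\int f^q,\qquad \LL:=S''(\phi)=A_\eps-(p+1)\phi^p.
\]
We have $S'(\phi)=0$ and $\LL\phi'=0$, and \eqref{flow} reads $\partial_tw=\partial_xS'(w)$. For $0<\eps<\infty$ the map $S':H^{3/2}\to H^{1/2}$ is continuous. Solutions are therefore $C^1$ in time with values in $H^{-1/2}$, and they conserve $S$ and the $L^2$ norm:
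\[
    \frac{d}{dt}S(w)=\ip{S'(w)}{\partial_xS'(w)}=0,\qquad \frac{d}{dt}|w|_2^2=-2\ip{\partial_xw}{A_\eps w-w^{p+1}}=0.
\]

\subsection{Two standard tools}

\begin{lemma}[\textbf{Compactness}]\label{lem:compact}
A sequence of symmetric decreasing functions which is bounded in $H^{1/2}$ has a subsequence converging to a symmetric decreasing function, weakly in $H^{1/2}$ and strongly in $L^r$ for all $2<r<\infty$.
\end{lemma}
\begin{proof}
Rellich's theorem gives convergence on bounded intervals. The tails are uniformly small in $L^r$, because a symmetric decreasing $f$ satisfies
\begin{equation}\label{decay}
    2|x|f(x)^2\leq|f|_2^2.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[\textbf{Modulation}]\label{lem:modulation}
Let $\phi$ be a ground state of $A_\eps$, $0<\eps<\infty$, and let $V$ be a neighborhood of $\phi$ in $H^{1/2}$. There is $\rho>0$ such that each $g$ with $d(g)<\rho$ has a translate $g(\cdot+\gamma(g))\in V$ orthogonal to $\phi'$. For a solution $w$, the function $\gamma(w(t))$ is $C^1$ as long as $d(w(t))<\rho$.
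\end{lemma}
\begin{proof}
We let $\gamma(g)$ minimize $|g-\phi(\cdot-\gamma)|_2$. After a translation we may assume $\norm{g-\phi}_{H^{1/2}}<\rho$. Since $|\phi-\phi(\cdot-\gamma)|_2$ is bounded below outside any neighborhood of $\gamma=0$, minimizers exist for small $\rho$ and tend to $0$ with $\rho$. They are zeros of $G(g,\gamma):=\ip{g}{\phi'(\cdot-\gamma)}$. This function is smooth on $H^{-1/2}\times\R$, with $G(\phi,0)=0$ and $\partial_\gamma G(\phi,0)=|\phi'|_2^2>0$. By the implicit function theorem the minimizer is unique, and is the restriction of a smooth function of $g\in H^{-1/2}$.
\end{proof}

\section{Estimates for the rescaled symbol}\label{sec:symbol}

The first estimate below is used for stability and the second for instability.

\begin{lemma}\label{lem:symbol}
For all $\eps\in[0,\infty]$ and $\xi\in\R$,
\begin{equation}\label{bounds}
    \max\{1,|\xi|\}\leq a_\eps(\xi)\leq2+\xi^2.
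\end{equation}
If $0<\eps<\infty$, then $a_\eps'$ is bounded and, for $\xi\neq0$,
\begin{equation}\label{second}
    \xi^2a_\eps''(\xi)<\xi a_\eps'(\xi)\qquad\text{and}\qquad 0\leq\xi^2a_\eps''(\xi)\leq\frac{1}{m(\eps)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $y>0$. The function $m(y)/y$ increases, since its derivative is $y^{-2}-\sinh^{-2}y$, while $m(y)/y^2$ decreases from $1/3$ by \eqref{series}. So $m(\eps\xi)/m(\eps)$ lies in $[|\xi|,\xi^2]$ for $|\xi|\geq1$, and it lies in $[0,1]$ for $|\xi|\leq1$. This gives \eqref{bounds}.

By \eqref{series}, $m'(y)/y=\sum_j4j^2\pi^2(y^2+j^2\pi^2)^{-2}$ has negative derivative, that is, $ym''<m'$. Direct differentiation gives $m''=2m/\sinh^2y$, which is positive and integrable, so $m'$ is bounded. Finally $m\leq y^2/3$ and $\sinh^2y\geq(y+y^3/6)^2\geq2y^4/3$, so $y^2m''\leq1$. Taking $y=\eps|\xi|$ gives \eqref{second}.
\end{proof}

\section{Existence and minimality of ground states}\label{sec:existence}

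The next proposition only serves to show that the main theorems are not empty.

\begin{proposition}[\textbf{Existence}]\label{prop:existence}
For $0<\eps<\infty$, ground states of $A_\eps$ exist and are strictly positive.
\end{proposition}
\begin{proof}
By \eqref{series},
\begin{equation}\label{kernels}
    A_\eps f=f+\frac{2}{m(\eps)}\sum_{j\geq1}(f-k_j*f),\qquad k_j(x):=\frac{j\pi}{2\eps}e^{-j\pi|x|/\eps}.
\end{equation}
All terms have nonnegative symbols, so this holds for the quadratic forms on $L^2$, and pointwise if $f\in H^\infty$. Let $f^*$ be the symmetric decreasing rearrangement of $|f|$; it has the same $L^r$ norms as $f$. Riesz's inequality \cite[Theorem 3.7]{LL} states that $\ip{k*f}{f}\leq\ip{k*f^*}{f^*}$ for $f\in L^2$ and symmetric decreasing $k\in L^1$. Hence
\begin{equation}\label{rearrangement}
    \norm{f^*}_\eps\leq\norm{f}_\eps.
\end{equation}
The problem of minimizing $\norm{f}_\eps$ subject to $|f|_q=1$ thus has a symmetric decreasing minimizing sequence. By Lemma \ref{lem:compact} and weak lower semicontinuity, it has a symmetric decreasing minimizer $f$. This solves $A_\eps f=\norm{f}_\eps^2f^{p+1}$, so $\norm{f}_\eps^{2/p}f$ is a ground state. If a ground state $\phi$ vanished at $x_0$, then \eqref{kernels} would give $A_\eps\phi(x_0)<0$, contrary to \eqref{gs}.
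\end{proof}

\begin{lemma}[\textbf{Minimality}]\label{lem:minimal}
Let $\phi$ be a ground state of $A_\eps$, $\eps\in[0,\infty]$, and let $f,h\in X_\eps$.
\begin{enumerate}
    \item If $|f|_q=|\phi|_q$, then $S(f)\geq S(\phi)$.
    \item If $h\perp\phi^{p+1}$, then $\ip{\LL h}{h}\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In item 1, $\norm{f}_\eps\geq\norm{\phi}_\eps$ by \eqref{gs}, and $\int f^q\leq\int\phi^q$. For item 2, take $f=\phi+\tau h$ in \eqref{gs}. The left side is $|\phi|_q^q+(p+1)\tau^2\int\phi^ph^2+o(\tau^2)$, and the right side is $|\phi|_q^q+\tau^2\norm{h}_\eps^2$.
\end{proof}

\section{Convergence of ground states}\label{sec:convergence}

This section is needed only for stability. We assume throughout it that
\begin{equation}\label{cases}
    \eps_*=0\ \text{ and }\ p\leq3,\qquad\text{or}\qquad \eps_*=\infty\ \text{ and }\ p=1.
\end{equation}

\subsection{Convergence in $H^1$}

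\begin{lemma}\label{lem:convergence}
Let $\eps_n\to\eps_*$, and let $\phi_n$ be a ground state of $A_{\eps_n}$. Then a subsequence of $\phi_n$ converges in $H^1$ to a ground state $Q$ of $A_{\eps_*}$.
\end{lemma}
\begin{proof}
Testing \eqref{gs} with a fixed nonzero $f\in H^1$ and using \eqref{bounds}, we get $|\phi_n|_q\lesssim1$. Also, uniformly in $n$,
\[
    |\phi_n|_q^2\lesssim\norm{\phi_n}_{H^{1/2}}^2\lesssim\norm{\phi_n}_{\eps_n}^2=|\phi_n|_q^q.
\]
So $\phi_n$ is bounded in $H^{1/2}$ and $|\phi_n|_q$ is bounded away from $0$. By Lemma \ref{lem:compact}, a subsequence converges in $L^q\cap L^{2p+2}$ to a symmetric decreasing $Q\neq0$. In particular $\phi_n^{p+1}\to Q^{p+1}$ in $L^2$. The symbols $(1+|\xi|)/a_{\eps_n}$ are bounded by $2$ and converge pointwise, so
\[
    \phi_n=A_{\eps_n}^{-1}\phi_n^{p+1}\longrightarrow A_{\eps_*}^{-1}Q^{p+1}\quad\text{in }H^1.
\]
This limit must be $Q$. The inequality in \eqref{gs} passes to the limit for $f\in H^1$ by dominated convergence, and extends to $X_{\eps_*}$ by density.
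\end{proof}

\subsection{The limit waves}

Let $Q$ be a ground state of $A_{\eps_*}$ and $\LL_*:=A_{\eps_*}-(p+1)Q^p$. The next two lemmas are classical (see \cite{AT,Bennett,Weinstein}), and we give direct proofs. Inequality \eqref{hardy} and its equality cases are due to Pocovnicu \cite{Pocovnicu}. As in \cite{Albert}, the linearized BO equation is studied on the Fourier side.

\begin{lemma}\label{lem:kernel}
We have $Q=\big(\frac q2\operatorname{sech}^2\frac{px}{2}\big)^{1/p}$ if $\eps_*=0$, and $Q=2/(1+x^2)$ if $\eps_*=\infty$. In both cases $\ker\LL_*=\R Q'$.
\end{lemma}
\begin{proof}
\emph{Step 1: the profiles.} If $\eps_*=0$, the equation $Q''=Q-Q^{p+1}$ has the first integral $(Q')^2=Q^2-\frac2qQ^q$. Since $Q'(0)=0$, we get $Q(0)^p=q/2$, and these initial data determine $Q$.

Let $\eps_*=\infty$ and $p=1$. For $f\in H^{1/2}$ put $N:=|f|_2^2$ and $K:=\int|\xi||\fourier f|^2$, and write $f=h+\bar h$, where the complex function $h$ is given by $\fourier h=\mathbf 1_{\xi>0}\fourier f$. By the Cauchy-Schwarz inequality,
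\begin{equation}\label{hardy}
\begin{split}
    2\pi|h^2|_2^2&=\int_0^\infty\Big|\int_0^\xi\fourier f(\eta)\fourier f(\xi-\eta)\,d\eta\Big|^2d\xi\\
    &\leq\int_0^\infty\xi\int_0^\xi|\fourier f(\eta)\fourier f(\xi-\eta)|^2\,d\eta\,d\xi=\frac{NK}{2}.
\end{split}
\end{equation}
Since $\int h^3=0$, we have $\int f^3=3\int f|h|^2$, and therefore
\[
    \Big(\int f^3\Big)^2\leq 9N|h^2|_2^2\leq\frac{9}{4\pi}N^2K\leq\frac{(N+K)^3}{3\pi}.
\]
Equality holds for $f=2/(1+x^2)$, for which $\fourier f=\sqrt{2\pi}\,e^{-|\xi|}$, $N=2\pi$, $K=\pi$ and $\int f^3=3\pi$. So it holds throughout for the nonnegative minimizer $Q$. Now $\fourier Q=\fourier{Q^2}/(1+|\xi|)$ is real, even, continuous and positive at $0$. Equality in \eqref{hardy} gives $\fourier Q(\eta)\fourier Q(\xi-\eta)=\fourier Q(0)\fourier Q(\xi)$ for $0\leq\eta\leq\xi$, whence $\fourier Q=Ce^{-b|\xi|}$. Equality in the last step means $N=2K$, so $b=1$. The identity $N+K=\int Q^3$ then gives $C=\sqrt{2\pi}$.

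\emph{Step 2: the kernels.} For bounded continuous $W$, any two $H^2$ solutions of $g''=Wg$ are proportional, because their Wronskian is constant and integrable. If $\eps_*=0$, the equation $\LL_*v=0$ has this form. If $\eps_*=\infty$, it says that $g:=(1+|\xi|)\fourier v$ equals $2e^{-|\cdot|}*\fourier v$. Then $g\in H^2$ and $g-g''=4g/(1+|\xi|)$, which has the same form. So in both cases $\ker\LL_*$ has dimension at most one, and it contains $Q'$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $v\in X_{\eps_*}$ is orthogonal to $Q$ and $Q'$, and $\ip{\LL_*v}{v}\leq0$, then $v=0$.
\end{lemma}
\begin{proof}
Write $a_{\eps_*}=1+|\xi|^\sigma$, so that \eqref{cases} means $p<2\sigma$. The function $Q_\mu:=\mu^{1/p}Q(\mu^{1/\sigma}\cdot)$ solves $(A_{\eps_*}+\mu-1)Q_\mu=Q_\mu^{p+1}$. Differentiating at $\mu=1$, as the explicit formulas allow, we find that $R:=Q/p+xQ'/\sigma$ satisfies
\[
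    \LL_*R=-Q,\qquad \ip{\LL_*R}{R}=-\ip{Q}{R}=-\Big(\frac1p-\frac1{2\sigma}\Big)|Q|_2^2<0.
\]
Let $h\perp Q$, so that $\ip{\LL_*R}{h}=0$. If $\ip{\LL_*h}{h}$ were negative, $\LL_*$ would be negative definite on the plane spanned by $R$ and $h$. That plane contains a nonzero vector orthogonal to $Q^{p+1}$, contradicting Lemma \ref{lem:minimal}. Thus the form of $\LL_*$ is nonnegative on $Q^\perp$ and is minimized there by $v$. It follows that $\ip{\LL_*v}{h}=0$ for all $h\perp Q$. The same holds for $h=R\notin Q^\perp$, so $\LL_*v=0$. By Lemma \ref{lem:kernel} and $v\perp Q'$, we get $v=0$.
\end{proof}

\section{Orbital stability and instability of ground states}\label{sec:main}

\subsection{The stable cases}

\begin{lemma}[\textbf{Coercivity}]\label{lem:coercive}
Assume \eqref{cases}. There is $\kappa>0$ such that, for all $\eps\in(0,\infty)$ in a neighborhood of $\eps_*$ and every ground state $\phi$ of $A_\eps$,
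\[
    \ip{\LL v}{v}+\kappa^{-1}\ip{v}{\phi}^2\geq\kappa\norm{v}_\eps^2\qquad\text{for all }v\in H^{1/2}\text{ with }v\perp\phi'.
\]
\end{lemma}
\begin{proof}
Otherwise there are $\eps_n\to\eps_*$, ground states $\phi_n$ and functions $v_n\perp\phi_n'$ with $\norm{v_n}_{\eps_n}=1$ and
\begin{equation}\label{contra}
    1-(p+1)\int\phi_n^pv_n^2+n\ip{v_n}{\phi_n}^2<\frac1n.
\end{equation}
By Lemma \ref{lem:convergence} and \eqref{bounds}, we may assume that $\phi_n\to Q$ in $H^1$, hence uniformly, and that $v_n\rightharpoonup v$ in $H^{1/2}$, hence $v_n\to v$ in $L^2_{\rm loc}$. As $Q$ vanishes at infinity, $\int\phi_n^pv_n^2\to\int Q^pv^2$. We obtain $v\perp Q'$ and, from \eqref{contra},
\[
    v\perp Q,\qquad (p+1)\int Q^pv^2\geq1.
\]
The functions $a_{\eps_n}^{1/2}\fourier{v_n}$ have unit $L^2$ norm and converge weakly to $a_{\eps_*}^{1/2}\fourier v$ on each bounded interval, so $\norm{v}_{\eps_*}\leq1$. Thus $v$ is a nonzero element of $X_{\eps_*}$ with $\ip{\LL_*v}{v}\leq0$, contrary to Lemma \ref{lem:positive}.
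\end{proof}

\begin{theorem}[\textbf{Stability}]\label{thm:stable}
There are $\Lambda_0,\Lambda_1>0$ such that every ground state of gILW with depth $\delta$ and velocity $c$ is orbitally stable in each of the following cases:
\begin{enumerate}
    \item $p\in\{1,2,3\}$ and $\delta c<\Lambda_0$;
    \item $p=1$ and $\delta c>\Lambda_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\delta c=m(\eps)$, we can choose $\Lambda_0$ and $\Lambda_1$ so that Lemma \ref{lem:coercive} applies. The functional
\[
    E(g):=S(g)-S(\phi)+\frac{1}{8\kappa}\big(|g|_2^2-|\phi|_2^2\big)^2
\]
is conserved, translation invariant and continuous on $H^{1/2}$, and $E(\phi)=0$. For small $v\perp\phi'$,
\[
    E(\phi+v)=\frac12\ip{\LL v}{v}+\frac1{2\kappa}\ip{v}{\phi}^2+O(\norm{v}_\eps^3)\geq\frac\kappa4\norm{v}_\eps^2.
\]
By Lemma \ref{lem:modulation}, there are $C,\rho_0>0$ such that $d(g)^2\leq CE(g)$ whenever $d(g)<\rho_0$. Given $\rho<\rho_0$, choose $\eta<\rho$ such that $d(g)<\eta$ implies $CE(g)<\rho^2$. If $d(w(0))<\eta$, the continuous function $d(w(t))$ can never take the value $\rho$.
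\end{proof}

\subsection{The unstable cases}

Here $\eps\in(0,\infty)$ is fixed, $a:=a_\eps$, and $\phi$ is any ground state of $A_\eps$.

\begin{lemma}[\textbf{A negative direction}]\label{lem:direction}
Suppose that $p\geq4$, or that $p=3$ and $m(\eps)\geq10/3$. Then $z_0:=\frac12\phi+x\phi'$ belongs to $H^1$ and satisfies $z_0\perp\phi$ and $\ip{\LL z_0}{z_0}<0$.
\end{lemma}
\begin{proof}
By \eqref{decay}, $x\phi^p$ is bounded. So $g:=(p+1)\phi^p\phi'$ satisfies $xg\in L^2$, and $\fourier g\in H^1$. From $\fourier{\phi'}=\fourier g/a$ we get $a\,\partial_\xi\fourier{\phi'}=\partial_\xi\fourier g-a'\fourier g/a\in L^2$, which means that $x\phi'\in H^1$. An integration by parts gives $z_0\perp\phi$.

The dilations $\phi_\lambda:=\lambda^{1/2}\phi(\lambda\,\cdot)$ therefore form a $C^1$ curve in $H^1$, with tangent $z_0$ at $\lambda=1$. Since $S'(\phi)=0$,
\[
    2S(\phi_\lambda)=2S(\phi)+(\lambda-1)^2\ip{\LL z_0}{z_0}+o\big((\lambda-1)^2\big).
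\]
On the other hand, with $P:=|\phi|_q^q=\norm{\phi}_\eps^2>|\phi|_2^2$,
\[
    2S(\phi_\lambda)=\int a(\lambda\xi)|\fourier\phi(\xi)|^2d\xi-\frac2q\lambda^{p/2}P,
\]
and Lemma \ref{lem:symbol} allows us to differentiate twice under the integral. Comparing the first and second order terms at $\lambda=1$, we obtain
\[
    \int\xi a'|\fourier\phi|^2=\frac pqP,\qquad
    2\ip{\LL z_0}{z_0}=\int\xi^2a''|\fourier\phi|^2-\Big(\frac p2-1\Big)\frac pqP.
\]
By the first inequality in \eqref{second}, the last integral is less than $\frac pqP$, which settles the case $p\geq4$. By the second, it is less than $P/m(\eps)$. This settles the case $p=3$, where $(\frac p2-1)\frac pq=\frac3{10}$.
\end{proof}

\begin{theorem}[\textbf{Instability}]\label{thm:unstable}
Every ground state of gILW with depth $\delta$ and velocity $c$ is unstable in each of the following cases:
\begin{enumerate}
    \item $p\geq4$, with $\delta,c>0$ arbitrary;
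    \item $p=3$ and $\delta c\geq10/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: a variational inequality.} For a Schwartz function $Y$ and $f$ near $\phi$ in $H^{1/2}$, let
\[
    Z(f):=Y'-\frac{\ip{f}{Y'}}{\ip{f}{\phi''}}\,\phi''.
\]
The denominator is close to $-|\phi'|_2^2\neq0$. The derivatives $Y'$ are dense in $H^{1/2}$, since they include all functions with Fourier transform in $C_c^\infty(\R\setminus\{0\})$. If $Y'\to z_0$, then $Z(\phi)\to z_0$, because $z_0\perp\phi$. By Lemma \ref{lem:direction} we can thus fix $Y$ so that $z:=Z(\phi)\in H^\infty$ satisfies $\ip{\LL z}{z}<0$. Lemma \ref{lem:minimal} then gives $\ip{z}{\phi^{p+1}}\neq0$, so $|\phi+\tau z|_q$ has nonzero derivative at $\tau=0$.

By continuity we can choose $\tau_0>0$, and then a neighborhood $V$ of $\phi$, such that for every $f\in V$:
\begin{itemize}
    \item $S(f+\tau Z(f))$ has negative second derivative in $\tau$ on $[-\tau_0,\tau_0]$;
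    \item $|f+\tau Z(f)|_q-|\phi|_q$ has opposite signs at $\tau=\pm\tau_0$.
\end{itemize}
At a zero $\tau$ of the latter function, Lemma \ref{lem:minimal} and concavity give
\begin{equation}\label{key}
    S(\phi)\leq S(f+\tau Z(f))\leq S(f)+\tau_0\,|\ip{S'(f)}{Z(f)}|,\qquad f\in V.
\end{equation}

\emph{Step 2: a monotone quantity.} Let $\rho$ be given by Lemma \ref{lem:modulation} for this $V$, and let $w$ be a solution with $d(w(t))<\rho$ for all $t\geq0$. Put $\gamma(t):=\gamma(w(t))$ and $f(t):=w(\cdot+\gamma(t),t)\in V$. For every $\chi\in H^\infty$, equation \eqref{flow} gives
\[
    \frac{d}{dt}\ip{f}{\chi}=-\ip{S'(f)}{\chi'}-\dot\gamma\ip{f}{\chi'}.
\]
For $\chi=\phi'$ the left side vanishes, so $\dot\gamma=-\ip{S'(f)}{\phi''}/\ip{f}{\phi''}$. For $\chi=Y$ we then get $\frac{d}{dt}\ip{f}{Y}=-\ip{S'(f)}{Z(f)}$. By \eqref{key} and the conservation of $S$,
\[
    \tau_0\Big|\frac{d}{dt}\ip{f}{Y}\Big|\geq S(\phi)-S(w(0))\qquad\text{for all }t\geq0.
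\]
The $C^1$ function $\ip{f}{Y}$ is bounded by $|w(0)|_2|Y|_2$, so this forces $S(w(0))\geq S(\phi)$.

\emph{Step 3: conclusion.} The data $f_n:=\phi+z/n$ converge to $\phi$ in every $H^s$. They satisfy $S(f_n)<S(\phi)$ for large $n$, because $S'(\phi)=0$ and $\ip{\LL z}{z}<0$. By Step 2, no solution starting from such an $f_n$ satisfies $d(w(t))<\rho$ for all $t\geq0$.
\end{proof}

\begin{remark}
Theorems \ref{thm:stable} and \ref{thm:unstable} contain the stability and instability results of \cite{Y}. The waves considered there are, up to the scaling symmetry of gILW, multiples of symmetric decreasing minimizers of $\ip{(M_\delta+c)f}{f}$ with $\int|f|^q$, $\int f^q$ or $\int f|f|^{q-1}$ prescribed. By \eqref{rearrangement}, all of them are ground states in our sense. It is also assumed in \cite{Y} that data near $\phi$ in some $H^{s_0}$, $s_0>3/2$, give unique global solutions. Under that assumption, the two parts of Definition \ref{def:stability} imply, respectively, stability in the sense of \cite[Definition 2.4]{Y} and its failure. The resulting picture is as follows; the case $p=2$ for fast waves is treated neither there nor here.
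\begin{center}
\begin{tabular}{lcccc}
    \hline
    & $p=1$ & $p=2$ & $p=3$ & $p\geq4$\\
    \hline
    slow waves & stable & stable & stable & unstable\\
    fast waves & stable & not treated & unstable & unstable\\
    \hline
\end{tabular}
\end{center}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} M. Abdallah, M. Darwich and L. Molinet, \emph{On the uniqueness and orbital stability of slow and fast solitary wave solutions of the Benjamin equation}, arXiv:2404.04711.

\bibitem{Albert} J. P. Albert, \emph{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. Partial Differential Equations \textbf{17} (1992), 1--22.

\bibitem{AB} J. P. Albert and J. L. Bona, \emph{Total positivity and the stability of internal waves in stratified fluids of finite depth}, IMA J. Appl. Math. \textbf{46} (1991), 1--19.

\bibitem{ABH} J. P. Albert, J. L. Bona and D. B. Henry, \emph{Sufficient conditions for stability of solitary-wave solutions of model equations for long waves}, Phys. D \textbf{24} (1987), 343--366.

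\bibitem{AT} C. J. Amick and J. F. Toland, \emph{Uniqueness and related analytic properties for the Benjamin-Ono equation -- a nonlinear Neumann problem in the plane}, Acta Math. \textbf{167} (1991), 107--126.

\bibitem{Angulo} J. Angulo Pava, \emph{On the instability of solitary waves solutions of the generalized Benjamin equation}, Adv. Differential Equations \textbf{8} (2003), 55--82.

\bibitem{Bennett} D. P. Bennett, R. W. Brown, S. E. Stansfield, J. D. Stroughair and J. L. Bona, \emph{The stability of internal solitary waves}, Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 351--379.

\bibitem{BSS} J. L. Bona, P. E. Souganidis and W. A. Strauss, \emph{Stability and instability of solitary waves of Korteweg-de Vries type}, Proc. Roy. Soc. London Ser. A \textbf{411} (1987), 395--412.

\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. \textbf{210} (2013), 261--318.

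\bibitem{GR} J. M. Gon\c{c}alves Ribeiro, \emph{Instability of symmetric stationary states for some nonlinear Schr\"odinger equations with an external magnetic field}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{54} (1991), 403--433.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{Kokubu} K. Kokubu, \emph{Classification of unstable travelling wave solutions to KdV type equations}, arXiv:2511.08211.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lin} Z. Lin, \emph{Stability and instability of traveling solitonic bubbles}, Adv. Differential Equations \textbf{7} (2002), 897--918.

\bibitem{Ohta} M. Ohta, \emph{Instability of standing waves for the generalized Davey-Stewartson system}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{62} (1995), 69--80.

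\bibitem{Pocovnicu} O. Pocovnicu, \emph{Traveling waves for the cubic Szeg\H{o} equation on the real line}, Anal. PDE \textbf{4} (2011), 379--404.

\bibitem{RR} O. Ria\~no and S. Roudenko, \emph{Stability and instability of solitary waves in fractional generalized KdV equation in all dimensions}, arXiv:2210.09159.

\bibitem{ShS} J. Shatah and W. Strauss, \emph{Instability of nonlinear bound states}, Comm. Math. Phys. \textbf{100} (1985), 173--190.

\bibitem{SS} P. E. Souganidis and W. A. Strauss, \emph{Instability of a class of dispersive solitary waves}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{114} (1990), 195--212.

\bibitem{Weinstein} M. I. Weinstein, \emph{Existence and dynamic stability of solitary wave solutions of equations arising in long wave propagation}, Comm. Partial Differential Equations \textbf{12} (1987), 1133--1173.

\bibitem{Y} D. Yupanqui, \emph{Orbital stability and instability of slow and fast solitary waves of gILW}, arXiv:2611.21989.

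\end{thebibliography}

\end{document}
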